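\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\one}{\mathbf 1}
\newcommand{\sL}{\mathsf L}
\newcommand{\sS}{\mathsf S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pos}{pos}

\begin{document}

\title{Sharp Rates and Radii for Local Limits of Small World Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alimohammadi, I\c{s}\i k and Saberi identified the local limits of the Watts--Strogatz and Kleinberg models. We determine how accurate these limits are and how far from the root they remain valid. For the Watts--Strogatz model, and for the Kleinberg model with exponent $\ell\le2$ or $\ell>4$, we find the total variation distance between the radius-$r$ neighborhood and its limit up to constant factors, simultaneously for all $r$ and all large $n$. For $\ell\le2$ the distance passes from $0$ to $1$ within a bounded window of radii. At the navigable exponent $\ell=2$ it has order $\min\{1,\rho^r/\log n\}$ for an explicit $\rho>1$, so the limit fails at radius $\log_\rho\log n$. We also obtain the exact rate at fixed radius for every $\ell\ge0$. For $2<\ell<4$ the limit fails at a radius of order $(\log n)^{1/\log_2(4/\ell)}$, and for $\ell=4$ at a radius between two powers of $n$.
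\end{abstract}

\maketitle

\section{Introduction}

The models of Watts and Strogatz \cite{WS} and of Kleinberg \cite{K} explain how a network can be highly clustered and still have short paths. The first rewires the edges of a ring at random. The second adds $q$ shortcuts to each node of an $n\times n$ grid, with a law that decays as the $\ell$-th power of the distance.

Alimohammadi, I\c{s}\i k and Saberi \cite{AIS} proved that both models converge locally, and described the limits. Their theorems concern a fixed radius and carry no error bound. This leaves two questions for anyone who replaces a finite network by its limit, for instance to follow an epidemic for $r$ generations. How large is the error? And how large may $r$ be?

\subsection*{Our contributions.}
We study the total variation distance $\TV_n(r)$ between the radius-$r$ neighborhood of a random node and that of the root in the limit. Call the radius at which $\TV_n(r)$ passes from $0$ to $1$ the \emph{horizon}. Our results are summarized below, where $\rho>1$ is the growth rate of the limit graph.

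\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
Model & Order of $\TV_n(r)$, capped at $1$ & Horizon\\
\hline
Watts--Strogatz, $k=1$ & $r^2/n$ & order $\sqrt n$\\
Watts--Strogatz, $k\ge2$ & $\rho^{2r}/n$ & $\frac12\log_\rho n+O(1)$\\
Kleinberg, $0\le\ell\le1$ & $\rho^r/n$ & $\log_\rho n+O(1)$\\
Kleinberg, $1<\ell<2$ & $\rho^r/n^{2-\ell}$ & $(2-\ell)\log_\rho n+O(1)$\\
Kleinberg, $\ell=2$ & $\rho^r/\log n$ & $\log_\rho\log n+O(1)$\\
Kleinberg, $2<\ell<4$ & $1/a_n$ for fixed $r$, see \eqref{eq:an} & order $(\log n)^{1/\log_2(4/\ell)}$\\
Kleinberg, $\ell=4$ & $1/n$ for fixed $r$ & between $n^{\theta_1}$ and $n^{\theta_2}$\\
Kleinberg, $\ell>4$ & $r/n$ & order $n$\\
\hline
\end{tabular}
\end{center}

The limit object changes only at $\ell=2$, but the quality of the approximation also changes at $\ell=1$, $3$ and $4$. It is by far the worst at $\ell=2$, the exponent at which greedy routing is efficient. Our picture is incomplete for $2<\ell\le4$: there we do not determine the order of $\TV_n(r)$ for growing $r$, and at $\ell=4$ we do not determine the exponent of the horizon.

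We first fix the notion of distance, then state the results and their applications. The proofs begin in Section~\ref{sec:prelim}.

\section{Local Convergence}

All graphs are undirected multigraphs. A loop or a pair of parallel edges counts as a cycle. We write $B_r(G,o)$ for the rooted graph induced on the nodes within distance $r$ of $o$, and also for its node set. Local convergence \cite{AS,BS,vdH} concerns these balls for fixed $r$. We let $r$ vary.

\begin{definition}
Let $G_n$ be a finite random graph with a uniform root $o_n$, and let $(G,o)$ be its local limit. Set
\[
\TV_n(r)=\sup_{A}\big|\Pp[B_r(G_n,o_n)\in A]-\Pp[B_r(G,o)\in A]\big|,
\]
where $A$ ranges over sets of isomorphism classes of rooted graphs.
\end{definition}

The function $\TV_n$ is nondecreasing. The balls carry no marks, so our lower bounds hold even for an observer who sees no coordinates and cannot tell shortcuts from other edges.

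The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on the parameters of the model unless stated otherwise. All estimates are for $n$ larger than such a constant.

\section{Main Results}

\subsection{Watts--Strogatz (WS) Model}
Fix $k\ge1$ and $0<\phi\le1$. The graph $WS(n,\phi,k)$ has node set $\Z/n\Z$, and each node has $k$ \emph{slots}. Slot $j$ of node $i$ \emph{aims at} $i+j$. Independently of the other slots, it produces the \emph{ring edge} $\{i,i+j\}$ with probability $1-\phi$. Otherwise it is \emph{rewired} and produces a \emph{shortcut} from $i$ to a uniform node.

The limit, called the $k$-Fuzz in \cite{AIS}, starts from a rooted copy of $\Z$ with the same slots. Each rewired slot leads to the root of a new \emph{full} copy. For each $j\le k$, each node also receives $\mathrm{Poi}(\phi)$ shortcuts from the roots of new \emph{reduced} copies, where the shortcut uses up slot $j$ of that root. The construction is repeated independently in all copies. A \emph{patch} is the component of the root of a copy under ring edges. For $k\ge2$ there is $\rho>1$ with $\E|B_r(G,o)|\asymp\rho^r$ (Lemma~\ref{lem:growth}).

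\begin{theorem}[Watts--Strogatz model]\label{thm:ws}
Put $\chi=r^2/n$ if $k=1$, and $\chi=\rho^{2r}/n$ if $k\ge2$. Uniformly in $r\ge1$,
\[
\TV_n(r)\asymp\min\{1,\chi\}.
\]
Moreover, $\TV_n(r_n)\to1$ whenever $n\to\infty$ and $\chi\to\infty$.
\end{theorem}

For $k\ge2$ the obstruction is a birthday coincidence between two shortcuts. For $k=1$ the ball has about $r^2$ nodes, so a birthday bound would give only $r^4/n$. An exact computation shows that terms of this size cancel.

\subsection{Kleinberg Model}
Fix integers $k,q\ge1$ and a real $\ell\ge0$. Let $\Lambda=\{0,\dots,n-1\}^2$, let $\partial\Lambda$ be its outer layer of nodes, and let $|\cdot|$ be the $L_1$ norm. In $K(n,q,k,\ell)$, distinct nodes $u,v\in\Lambda$ with $|u-v|\le k$ are joined by a \emph{lattice edge}. Each node $u$ also has $q$ independent slots, each producing a shortcut to $v\ne u$ with probability
\[
p(u,v)=\frac{|u-v|^{-\ell}}{D(u)},\qquad D(u)=\sum_{v\in\Lambda\setminus\{u\}}|u-v|^{-\ell}.
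\]
We write $d_k=2k(k+1)$ for the degree of the infinite $k$-lattice. The rate of convergence is governed by
\begin{equation}\label{eq:an}
a_n=\begin{cases}
n, & 0\le\ell\le1\ \text{ or }\ \ell>3,\\
n^{|\ell-2|}, & 1<\ell<3,\ \ell\ne2,\\
\log n, & \ell=2,\\
n/\log n, & \ell=3.
\end{cases}
\end{equation}

\subsection{Subcritical and critical regimes ($\ell\le2$)}
For $\ell<2$ the limit in \cite{AIS} is a tree of \emph{patches}. Each patch is a rooted $k$-lattice on $\Z^2$ with a mark $x\in[0,1]^2$, and the first mark is uniform. Let $\kappa(x,\cdot)$ be the probability density on $[0,1]^2$ proportional to $|x-\cdot|^{-\ell}$. In a patch with mark $x$, each unused slot leads to the root of a new full patch whose mark has density $\kappa(x,\cdot)$. For each $j\le q$, each node receives shortcuts from slot $j$ of the roots of new reduced patches, whose marks form a Poisson process of intensity $\kappa(y,x)\,dy$. For $\ell=2$ there are no marks, and each node receives $\mathrm{Poi}(1)$ shortcuts for each $j$.

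Again $\E|B_r(G,o)|\asymp\rho^r$ for some $\rho=\rho(q,k,\ell)>1$. For $\ell=0$ and $\ell=2$, the number $z=1/\rho$ is the solution in $(0,1)$ of
\begin{equation}\label{eq:rho}
qz(2-z)g(z)=1,\qquad g(z)=\sum_{u\in\Z^2}z^{\lceil|u|/k\rceil}.
\end{equation}
For example, $\rho\approx4.44$ when $q=k=1$.

\begin{theorem}[Kleinberg model, $\ell\le2$]\label{thm:sub}
Let $0\le\ell\le2$ and $\chi=\rho^r/a_n$. Uniformly in $r\ge1$,
\[
\TV_n(r)\asymp\min\{1,\chi\}.
\]
Moreover, $\TV_n(r_n)\to1$ whenever $n\to\infty$ and $\chi\to\infty$.
\end{theorem}

For $\ell\le1$ the approximation ends when the ball meets the boundary of the grid. For $1<\ell\le2$ it ends earlier, when a shortcut lands next to its source. For $\ell<2$ our coupling also matches the marks with the normalized coordinates to within $O(r/n)$, so it covers the marked convergence proved in \cite{AIS}.

\subsection{Supercritical regime ($\ell>2$)}
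Here the limit is the $k$-lattice on $\Z^2$ in which each of the $q$ slots of $u$ independently chooses $u+z$, $z\ne0$, with probability $\kappa(z)=|z|^{-\ell}/Z$, where $Z=4\zeta(\ell-1)$.

\begin{theorem}[Kleinberg model, $\ell>2$]\label{thm:super}
Let $\ell>2$.
\begin{enumerate}
\item[(a)] For each fixed $r\ge1$, $\TV_n(r)\asymp1/a_n$, with constants depending on $r$.
\item[(b)] Let $\ell<4$ and $\Delta=1/\log_2(4/\ell)$. There is $c>0$ such that $\TV_n(r_n)\to0$ if $r_n\le c(\log n)^\Delta$. If $r_n/(\log n)^\Delta\to\infty$, then $\TV_n(r_n)\to1$.
\item[(c)] Let $\ell=4$. There are $0<\theta_1<\theta_2<1$ such that $\TV_n(r_n)\to0$ if $r_n\le n^{\theta_1}$, and $\TV_n(r_n)\to1$ if $r_n\ge n^{\theta_2}$.
\item[(d)] Let $\ell>4$. Then $\TV_n(r)\asymp\min\{1,r/n\}$ uniformly in $r\ge1$, and $\TV_n(r_n)\to1$ if $r_n/n\to\infty$.
\end{enumerate}
\end{theorem}

The proof bounds $\TV_n(r)$ by a constant times the probability that the limiting ball of radius $r+1$ leaves the grid, and then estimates that probability.

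\section{Applications}

\subsection{Local Statistics of Growing Radius}
The theorems of \cite{AIS} assert convergence in probability of empirical frequencies. This extends to growing radii. For a set $A$ of rooted graphs, let $\widehat\mu_{n,r}(A)$ be the fraction of nodes $v$ with $B_r(G_n,v)\in A$, and let $\mu_r(A)=\Pp[B_r(G,o)\in A]$.

\begin{corollary}\label{cor:emp}
In the settings of Theorems~\ref{thm:ws} and~\ref{thm:sub},
\[
\sup_A\E\big(\widehat\mu_{n,r}(A)-\mu_r(A)\big)^2\lesssim\chi .
\]
Thus $\widehat\mu_{n,r_n}(A_n)-\mu_{r_n}(A_n)\to0$ in probability for every sequence $(A_n)$ if and only if $\chi\to0$. For $\ell>2$ this convergence holds in each range where Theorem~\ref{thm:super} gives $\TV_n(r_n)\to0$.
\end{corollary}

\begin{proof}
The quantity $\E\widehat\mu_{n,r}(A)^2$ is the probability that the balls around two independent uniform roots both lie in $A$. The upper bounds below are proved for one or two roots, with two independent copies of the limit in the latter case. So this probability is $\mu_r(A)^2+O(\chi)$, or $\mu_r(A)^2+o(1)$ for $\ell>2$. Now expand the square. The converse follows from the lower bounds on $\TV_n$ by taking expectations.
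\end{proof}

\subsection{Dynamic Processes}
Consider a process started at $o_n$ that crosses at most one edge per round, such as an independent cascade or a random walk. Its first $r$ rounds are a randomized function of $B_r(G_n,o_n)$. Their joint law is therefore within $\TV_n(r)$ of the corresponding law on the limit.

\section{Other Related Work}

The limit objects and the fixed-radius theorems are due to \cite{AIS}. Local limits of spatial graphs with independent edges were obtained in \cite{HHM}. Barbour and Reinert \cite{BR1,BR2} used branching approximations up to the birthday scale to find the law of typical distances in ring models with uniform shortcuts. Theorem~\ref{thm:ws} involves the same scale but concerns the law of the whole ball. Couplings of growing neighborhoods with trees are a standard tool, see for example \cite{MNS}, and \cite{BHSSS} uses one with a quasi-tree to study random walk on small worlds in dimension at least three. We know of no earlier two-sided estimate of $\TV_n(r)$ for the present models.

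The regimes in Theorem~\ref{thm:super} are those of graph distances in long-range percolation \cite{Bau1,Ber,Bis,BL,CGS}. We use two results from that theory, stated in Section~\ref{sec:lrp}. Lemma~\ref{lem:dist} adapts the recursions of \cite{Bis,BL} and \cite{CGS} to a fixed number of shortcuts per node. Lemma~\ref{lem:linear} is a second-moment version, for this model, of Berger's theorem \cite{Ber}. Its proof uses counting of the kind familiar from greedy lattice animals \cite{Mar}.

\section{Preliminaries}\label{sec:prelim}

Our upper bounds use the following property of the maximal coupling. If $X,X'$ are discrete and $\psi$ takes values in $[0,1]$, then
\begin{equation}\label{eq:onesided}
\Pp[X=b]\ge(1-\psi(b))\,\Pp[X'=b]\ \text{ for all }b
\quad\Longrightarrow\quad
\Pp[X\ne X'\mid X']\le\psi(X')
\end{equation}
under that coupling. In the upper bounds we allow two independent roots, and then $B_r$ denotes the union of the two balls.

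Summing over distances shows that $D(u)$ has order $n^{2-\ell}$, $\log n$ or $1$ for $\ell<2$, $\ell=2$ or $\ell>2$. It also gives $p(u,v)\le1/2$ and $\sum_up(u,v)\lesssim1$. In every Kleinberg limit all degrees are at least $d_k+q$. A node of $\partial\Lambda$ that receives no shortcut has smaller degree, and we call it \emph{deficient}.

\begin{lemma}\label{lem:deficient}
Let $W\subseteq\partial\Lambda$. Suppose the slots land independently, and each slot of each $u$ lands at each $w\in W$ with probability at most $\min\{1/2,2p(u,w)\}$. Then $W$ contains a deficient node with probability at least $1-(1-c)^{|W|}$.
\end{lemma}

\begin{proof}
A given $w$ receives nothing with probability at least $\exp(-4q\sum_up(u,w))\ge c$. When balls are thrown independently into bins, with arbitrary laws, the occupancy numbers are negatively associated \cite{DR}. So the probability that all nodes of $W$ receive a shortcut is at most the product of the individual probabilities.
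\end{proof}

A \emph{patch process} is a tree of rooted patches, each joined to its parent by one edge at its root. The law of a patch and of its list of children depends on a \emph{type}. Given this list and the children's types, the subtrees are independent. The \emph{delay} of a child is the distance between its root and the root of its parent. We require, uniformly in the type, that a patch has $O((1+t)^2)$ nodes within distance $t$ of its root, and that its number of children with delay at most $t$ has second moment $O((1+t)^4)$.

The WS limit and the Kleinberg limits with $\ell\le2$ are patch processes. The type consists of the mark, if any, and the used slot, if any. Let $Y_r$ count the patches whose root lies in $B_r$.

\begin{lemma}\label{lem:second}
Let $\lambda>1$. If a patch process satisfies $\E|B_t|\lesssim\lambda^t$ uniformly in the initial type, then $\E|B_t|^2\lesssim\lambda^{2t}$ uniformly in the initial type.
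\end{lemma}

\begin{proof}
Classify pairs of nodes by the last patch common to their paths from the root. Suppose the root of this patch is at distance $s$. The two nodes do not lie in the subtree of the same child. So, given the patch and its children, the expected number of its pairs is at most
\[
C\Big((1+t-s)^2+\sum_{\text{children}}\lambda^{t-s-\text{delay}}\Big)^2.
\]
This has mean $O(\lambda^{2(t-s)})$ by Minkowski's inequality. The expected number of patches at distance $s$ is $O(\lambda^s)$, and $\sum_s\lambda^s\lambda^{2(t-s)}\lesssim\lambda^{2t}$.
\end{proof}

\begin{lemma}[Growth of the limit]\label{lem:growth}
Consider the WS limit with $k\ge2$, or a Kleinberg limit with $\ell\le2$. There is $\rho>1$ such that, uniformly in $r\ge0$ and the initial type,
\[
\E Y_r\asymp\E|B_r|\asymp\rho^r,\qquad \E|B_r|^2\lesssim\rho^{2r},
\]
and $\Pp[Y_r<\varepsilon\rho^r]\to0$ as $\varepsilon\downarrow0$.
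\end{lemma}

\begin{proof}
Every patch has at least one outgoing shortcut to a child. In the WS case this is because the patch is a.s.\ finite and its rightmost node has $k\ge2$ rewired slots. Independently, with probability at least $c$, it has a child attached by an incoming shortcut.

For $\lambda>1$ define the operator $K_\lambda h(\tau)=\E_\tau\sum_{\text{children}}\lambda^{-\text{delay}}h(\text{type})$. When there are no marks, it is a matrix with positive entries. For $\ell<2$ it is built from positive multiples of $\kappa(x,y)$ and $\kappa(y,x)$. These kernels are bounded below and depend continuously on $x$ in $L^1(dy)$, so $K_\lambda$ is compact and strongly positive on continuous functions. By the Perron--Frobenius and Krein--Rutman theorems, the spectral radius has an eigenfunction bounded above and below by positive constants.

The spectral radius is continuous in $\lambda$, since a small change of $\lambda$ multiplies the coefficients by factors close to one. It tends to $0$ as $\lambda\to\infty$, and it exceeds $1$ near $\lambda=1$ by the first paragraph. Hence $K_\rho h=h$ for some $\rho>1$ and some $h\asymp1$. For $\ell\in\{0,2\}$, only the distinction between full and reduced patches matters. With $z=1/\lambda$ and $a=qzg(z)$, the matrix is $\left(\begin{smallmatrix}a&a\\a-z&a\end{smallmatrix}\right)$, which gives \eqref{eq:rho}.

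Weighting a child of delay $t$ and type $\tau'$ by $\rho^{-t}h(\tau')/h(\tau)$ defines a Markov chain of types and increasing times. By induction on generations,
\[
\E_\tau\sum_{\text{patches at distance }t}h(\text{type})=\rho^th(\tau)\,\Pp_\tau[\text{the chain visits time }t].
\]
This gives $\E Y_r\lesssim\rho^r$ and $\E|B_r|\lesssim\sum_{t\le r}\rho^t(1+r-t)^2\lesssim\rho^r$. The chain jumps over $[r-L,r]$ with probability at most $C\sum_{j>L}j^2\rho^{-j}$. This is below $1/2$ for a large constant $L$, so $\E Y_r\gtrsim\rho^r$. Lemma~\ref{lem:second} gives the second moment.

By the Paley--Zygmund inequality, $\Pp_\tau[Y_r\ge c\rho^r]\ge c$ for all $\tau$ and $r$. By the first paragraph the generation sizes tend to infinity. So for any $M$ there is $T$ such that, with probability at least $1-1/M$, there are $M$ patches of one generation rooted in $B_T$. Their subtrees are conditionally independent. Hence $\Pp[Y_r<c\rho^{r-T}]\le1/M+(1-c)^M$ for $r\ge T$. For $r<T$ use $Y_r\ge1$.
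\end{proof}

\section{The WS Model: Proof of Theorem~\ref{thm:ws}}

\subsection{Upper bound for $k\ge2$}
Give the root of each copy of $\Z$ an independent uniform position in $\Z/n\Z$, and extend the positions by translation. Put $I=B_r$. In either graph, the \emph{record} consists of:
\begin{itemize}
\item the position of each root of $I$;
\item the status, rewired or not, of each slot that belongs to $I$ or aims at $I$;
\item the slot and the endpoint positions of each shortcut that meets $I$.
\end{itemize}
Call a record of the limit \emph{separated} if positions are distinct among the points that lie within $k$ of a node of $B_{r+1}$ in their own copy. Points of different copies coincide with probability $1/n$. A coincidence within a copy forces $k(|B_{r+1}|+2)\ge n$. So separation fails with probability $O(\E|B_{r+1}|^2/n)$.

A separated record determines the same ball in both graphs. In both, each recorded ring edge contributes a factor $1-\phi$ to its probability, and each recorded shortcut a factor $\phi/n$. A rewired slot that only aims at $I$ contributes $\phi$ in the limit and $\phi(1-|I|/n)$ in $G_n$. There are at most $k|I|$ of these. Finally, the limit has the Poisson factor $e^{-\phi k|I|}$, while in $G_n$ each of at most $kn$ other slots contributes $1-\phi|I|/n$. Since $(1-y)e^y\ge1-y^2$ on $[0,1]$, the probability in $G_n$ divided by that in the limit is at least
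\[
\Big(1-\frac{|I|}n\Big)^{k|I|}\Big(1-\frac{\phi|I|}n\Big)^{kn}e^{\phi k|I|}\ge1-\frac{2k|I|^2}{n}.
\]
By \eqref{eq:onesided} and Lemma~\ref{lem:growth}, the records can be coupled to be equal and separated except with probability $O(\chi)$.

\subsection{Lower bound for $k\ge2$}
Shortcuts are bridges in the limit. So no node of the limit has more than $2k$ edges that lie on cycles, and for $\phi=1$ there are no cycles. We find a violation in $G_n$.

Take the record at a radius $s$ with $\rho^{2s}\le n$, so that now $I=B_s$. Call a node at distance $s+1$ \emph{free} if none of its slots is recorded. A separated record has at least $Y_s/2$ free nodes. To see this, take the rightmost node of $I$ in each of the $Y_s$ patches. If it has an unrewired slot, that slot ends at a free node. Suppose that in $m$ patches it has none. These give $km\ge2m$ shortcuts, of which fewer than $Y_s$ lie inside $I$, and the others end at free nodes. Finally, $Y_s-m+(2m-Y_s)_+\ge Y_s/2$.

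By Lemma~\ref{lem:growth}, for any $\delta>0$ there is $\varepsilon>0$ with the following property. With probability at least $1-\delta-C\rho^{2s}/n-o(1)$, the record of $G_n$ is separated, has $|B_{s+1}|\le n^{2/3}$, and has at least $\varepsilon\rho^s$ free nodes. Condition on such a record.

The unrecorded slots are independently rewired with probability $\phi-o(1)$. Reveal which ones are rewired, and call these \emph{loose}. Their endpoints remain independent and uniform outside $I$. Call a node outside $I$ \emph{intact} if no slot within ring distance $k$ of it is rewired. For $\phi=1$, call all nodes outside $I$ intact. Call a node \emph{fertile} if at most $L$ ring edges lead from it, clockwise, to a node whose $k$ slots are all loose. For a large constant $L$, Chebyshev's inequality shows that with probability $1-o(1)$ at least $cn$ nodes are intact and at least $0.9n$ are fertile.

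Suppose we hold $M\ge2$ loose slots with unrevealed endpoints, whose sources are joined to the root by revealed paths of length at most $t$. If two of them land on the same intact node $w$, both new edges lie on cycles. For $\phi<1$ so do the $2k$ ring edges at $w$. Thus $B_{t+2}$ is impossible in the limit. By the birthday estimate, this happens with probability at least $c\min\{1,M^2/n\}$, and with probability tending to $1$ as $M^2/n\to\infty$.

Once $s$ exceeds a constant, the free nodes supply $M\ge\phi\varepsilon\rho^s/4\ge2$ loose slots with probability at least $3/4$, and this probability tends to $1$ as $s\to\infty$. Taking $s=r-3$ and $\delta=1/4$ gives $\TV_n(r)\gtrsim\chi$ when $r$ is above a constant and $\chi$ is below a constant. For bounded $r$, a loop at the root gives $\TV_n(1)\ge\phi/n$. For larger $\chi$, use monotonicity in $r$.

For the last assertion, fix $\delta$ and choose $s$ with $\delta\rho^{-2}n\le\rho^{2s}\le\delta n$. Keep $M=\lceil\phi\varepsilon\rho^s/4\rceil$ loose slots and reveal their endpoints in turn. Each endpoint is fertile with probability at least $0.9-o(1)$. It leads to a previously used node with probability $o(1)$, since at most $kL+1$ nodes lead to any given node. So with probability $1-o(1)$ we obtain $\lceil1.5M\rceil$ new loose slots, at distance larger by at most $L+1$. After a number of such rounds that depends only on $\delta$, the birthday event has probability at least $1-\delta$. Hence $\TV_n(s+C_\delta)\ge1-C\delta$ for large $n$. If $\chi\to\infty$, then eventually $r_n\ge s+C_\delta$.

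\subsection{The case $k=1$}
Now the limit is a tree. Follow the outgoing edges from $o_n$. If no node has been repeated so far, step $i$ closes a cycle with probability at least $\phi i/n$. So $\TV_n(r)\ge1-e^{-\phi r^2/2n}$, which gives both lower bounds.

For the upper bound, a \emph{run} is a maximal path of ring edges. It ends at a node whose slot is rewired. Give a run of $L$ nodes the weight $\phi(1-\phi)^{L-1}$. Put $I=B_r$, and order the shortcuts entering each node uniformly at random. This time the record has no positions. It consists of the shortcuts that meet $I$, together with the whole of each run that contains a node of $I$ or an endpoint of such a shortcut.

Consider a record of the limit with $j\in\{1,2\}$ roots, $m$ runs and $N\le n/2$ nodes. It has $m-j$ shortcuts. Let $\Pi$ be the product of the weights of its runs, divided by the number of orderings of the entering shortcuts. Its probability in the limit is $\Pi\phi^me^{-\phi|I|}$.

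In $G_n$, list the runs around the ring, starting with that of the first root. The total weight of the sequences of $M$ unrecorded runs with $n-N$ nodes in all is $\phi\,\Pp[1+\mathrm{Bin}(n-N-1,\phi)=M]$. The other $m-1$ recorded runs can be inserted in $\prod_{i=1}^{m-1}(M+i)$ ways. The recorded shortcuts and the second root, if any, contribute $n^{-(m-1)}$. The remaining $M+j$ shortcuts must avoid $I$. So the probability in $G_n$ divided by that in the limit is
\[
\mathcal R=e^{\phi|I|}\,\E\Big[\Big(1-\frac{|I|}n\Big)^{M+j}\prod_{i=1}^{m-1}\frac{M+i}{\phi n}\Big],\qquad M\sim1+\mathrm{Bin}(n-N-1,\phi).
\]

Put $\nu=N/n$ and $\iota=|I|/n$. Binomial concentration gives $\E\log(M+i)\ge\log(\phi(n-N)+i)-C/n$. By Jensen's inequality,
\[
\log\mathcal R\ge\phi n\Big[\iota+(1-\nu)\log(1-\iota)+\int_0^{(m-1)/\phi n}\log(1-\nu+y)\,dy\Big]-\frac{CN}n .
\]
The integral is smallest when its upper limit is $\nu$, and then it equals $-\nu-(1-\nu)\log(1-\nu)$. So the bracket is at least $\iota-\nu+(1-\nu)\log\frac{1-\iota}{1-\nu}\ge-(\nu-\iota)^2$. By \eqref{eq:onesided}, the records can be coupled to agree except with probability
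\[
O\big(\E[N+(N-|I|)^2]/n\big).
\]
This bound also accounts for the event $N>n/2$.

In the limit, a node off the forward path of the root has $\mathrm{Ber}(1-\phi)+\mathrm{Poi}(\phi)$ incoming edges, independently. This law has mean one. A node on the path has at most as many besides the path edge. So the number $S_t$ of nodes at distance $t$ is dominated by one plus a sum of $t+1$ independent generations, of index at most $t$, of critical branching processes. Hence $\E S_t^2\lesssim(1+t)^2$ and $\E|I|\lesssim r^2$. The recorded nodes outside $I$ are reached from nodes at distance $r+1$ by continuing along their runs for independent geometric lengths. Thus $\E(N-|I|)^2\lesssim\E S_{r+1}^2\lesssim r^2$, and also $\E N\lesssim r^2$. \qed

\section{The Kleinberg Model when $\ell\le2$: Upper Bound in Theorem~\ref{thm:sub}}

We may assume $\chi\le1$. We compare both graphs with an intermediate patch process $T_n$, whose nodes have positions in $\Z^2$. Its root has a uniform position in $\Lambda$, and positions within a patch are given by translation. At a node with position $u\in\Lambda$, each unused slot leads to a full patch rooted at $v$ with probability $p(u,v)$. For each $v\in\Lambda$ and $j\le q$, the node receives $\mathrm{Poi}(p(v,u))$ shortcuts from slot $j$ of reduced patches rooted at $v$. Nodes outside $\Lambda$ have no shortcuts.

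\subsection{Unfolding the grid}
Call a node \emph{interior} if its position is in $\Lambda$ and at distance at least $k$ from $\partial\Lambda$. Put $I=B_r$. The \emph{record} consists of the position of each root, and the slot and endpoint positions of each shortcut that meets $I$. A record of $T_n$ is \emph{clean} if the nodes of $B_{r+1}$ are interior and have distinct positions. A clean record determines the same ball in $T_n$ and in $G_n$.

\begin{lemma}\label{lem:unfold}
The probability of a clean record in $G_n$ is at least $1-\psi$ times its probability in $T_n$, where $\psi=q\sum_{u\in\Lambda}p(u,I)^2$.
\end{lemma}

\begin{proof}
The roots and the recorded shortcuts contribute the same factors in both graphs. The remaining factor is $\prod_ue^{-qp(u,I)}$ in $T_n$. In $G_n$ it is at least $\prod_u(1-p(u,I))^q$. Apply $(1-y)e^y\ge1-y^2$.
\end{proof}

We couple $T_n$ with the limit by matching their shortcuts node by node. After an unmatched shortcut the two processes continue independently. The nodes reached through lattice edges and matched shortcuts form the \emph{common process}, which is a subgraph of both. A common node \emph{fails} if it has an unmatched shortcut in either process, or if it is not interior. In the latter case we match none of its further shortcuts.

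\begin{lemma}\label{lem:common}
There is a coupling such that, in the ball of radius $r+1$ of the common process:
\begin{enumerate}
\item[(i)] the expected number of failing nodes is $O(\chi)$;
\item[(ii)] uniformly in $z\in\Z^2$, the expected number of pairs $(a,b)$ in different patches with $\pos(a)-\pos(b)=z$ is $O(\chi)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of the upper bound]
By (i), and (ii) with $z=0$, with probability $1-O(\chi)$ there is no failure and the record of $T_n$ is clean. We have $p(u,v)\le\bar p(u-v)$ for a symmetric $\bar p$ with $\|\bar p\|_1\lesssim1$ and $\|\bar p\|_\infty\lesssim1/a_n$. The same two bounds hold for $\bar p*\bar p$, and
\[
\psi\le q\sum_{a,b\in I}(\bar p*\bar p)(\pos(a)-\pos(b)).
\]
On the event of no failure, pairs in different patches contribute $O(\chi)$ in expectation, by (ii). The expected number of pairs in one patch is $O(\sum_{t\le r}\rho^t(1+r-t)^4)=O(\rho^r)$, so these also contribute $O(\chi)$. Lemma~\ref{lem:unfold} and \eqref{eq:onesided} now couple the record of $G_n$ to that of $T_n$. Thus, with probability $1-O(\chi)$, the record of $G_n$ is clean and describes the ball of the limit.
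\end{proof}

\subsection{Proof of Lemma~\ref{lem:common} for $\ell=2$}
Let $\sigma(z)=|z|^{-2}/D^*$ for $0<|z|\le2n$, where $D^*\asymp\log n$ makes $\sigma$ a probability. Give the root of the limit a uniform position, and each of its shortcuts an independent displacement with law $\sigma$. For $u,v\in\Lambda$, both $p(u,v)$ and $p(v,u)$ are at least $\sigma(u-v)$. So we can match every shortcut of the limit that goes from an interior common node to a position in $\Lambda$.

Let $e(u)=1-D(u)/D^*$ be the probability that a $\sigma$-step from $u$ leaves $\Lambda$. An interior node at $u$ fails with probability at most
\[
2q\,e(u)+q\sum_{v\in\Lambda}\big(p(v,u)-\sigma(u-v)\big).
\]
Summing over $u\in\Lambda$ gives $3q\sum_ue(u)\le3qn^2\sum_z\sigma(z)|z|/n\lesssim n^2/\log n$. Only $O(n)$ positions in $\Lambda$ are not interior. Given the unmarked limit, each node has any given position with probability at most $n^{-2}$. A node outside $\Lambda$ can be common only within a patch that is rooted in $\Lambda$. If it is at distance $t$ from that root, the root is within $kt$ of $\partial\Lambda$, and these nodes contribute $O(\sum_{s+t\le r+1}\rho^s(1+t)^2/n)$. As $\E|B_{r+1}|\lesssim\rho^r$, (i) follows.

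For (ii), condition on the unmarked limit. If one shortcut separates $a$ from $b$, the probability of a given difference is at most $\|\sigma\|_\infty\lesssim1/\log n$. The expected number of these pairs is $O(\sum_t\rho^t(2+r-t)^6)=O(\rho^r)$. If two or more shortcuts separate them, the probability is at most $\|\sigma\|_2^2\lesssim1/\log^2n$. If they belong to different roots, it is at most $n^{-2}$. The expected number of all pairs is $O(\rho^{2r})$, so the total is $O(\chi+\chi^2)$. \qed

\subsection{Proof of Lemma~\ref{lem:common} for $\ell<2$}
Rescale the marks to lie in $\Omega=[-\frac12,n-\frac12)^2$, and write $[y]$ for the lattice point nearest to $y$. Put $F(x)=\int_\Omega|y-x|^{-\ell}dy\asymp n^{2-\ell}$. Note that $a_n=\min\{n,n^{2-\ell}\}$. Rounding every mark would lose a factor $\log n$ at $\ell=1$. We therefore round the endpoint of a long shortcut, but the displacement of a short one.

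\subsubsection*{Step 1: splitting the kernel}
For a small constant $\delta$, chosen in Step 3, write
\[
|\zeta|^{-\ell}=w_\sL(\zeta)+w_\sS(\zeta),\qquad w_\sL(\zeta)=\min\{|\zeta|^{-\ell},(\delta n)^{-\ell}\}.
\]
Let $W_\sL,W_\sS$ be the restrictions to $\Z^2$, redefined as $0$ at the origin. Let $\widetilde W_\sS(z)=\int_{[\zeta]=z}w_\sS(\zeta)\,d\zeta$. Then
\begin{equation}\label{eq:midpoint}
\sum_z|\widetilde W_\sS(z)-W_\sS(z)|\lesssim1.
\end{equation}
Indeed, $w_\sS=0$ if $\ell=0$. For $0<\ell<2$, the cell of the origin contributes $O(1)$. Any other cell that meets an axis or the curve $|\zeta|=\delta n$ contributes $O(|z|^{-\ell-1})$. Each remaining cell contributes $O(|z|^{-\ell-2})$ by the midpoint rule. These sums are bounded.

\subsubsection*{Step 2: matching}
Give the root a uniform mark $x$ and the position $[x]$. Consider a mark $x$ and a position $u\in\Lambda$ with $|u-x|\le h$, where $h\ge1$. Describe a shortcut by a label $\bullet\in\{\sL,\sS\}$ and the mark $y\in\mathbb R^2$ of its far end. The position of that end is $v=[y]$ for label $\sL$, and $v=u+[y-x]$ for label $\sS$. With $0/0=0$, define
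\begin{gather*}
f(\bullet,y)=w_\bullet(y-x)\one_\Omega(y),\qquad f'(\sL,y)=W_\sL(v-u)\one_\Lambda(v),\\
f'(\sS,y)=w_\sS(y-x)\frac{W_\sS(v-u)}{\widetilde W_\sS(v-u)}\one_\Lambda(v).
\end{gather*}
The $y$-marginal of $f$ is $|y-x|^{-\ell}$ on $\Omega$. The $v$-marginal of $f'$ is $|v-u|^{-\ell}$ on $\Lambda\setminus\{u\}$. So an outgoing slot has density $f/F(x)$ in the limit and $f'/D(u)$ in $T_n$. For each $j$, the incoming shortcuts have Poisson intensities $f/F(y)$ and $f'/D(v)$. Match according to the minimum of the two, independently for each slot and each Poisson process.

The function $w_\sL$ is $O(n^{-\ell-1})$-Lipschitz, so the label $\sL$ contributes $O(hn^{1-\ell}+1)$ to $\|f-f'\|_1$. For the label $\sS$ use \eqref{eq:midpoint}, and note that $\one_\Omega(y)=\one_\Lambda(v)$ unless $\dist(y,\partial\Omega)\le h+1$. This gives
\[
|F(x)-D(u)|\le\|f-f'\|_1\lesssim n^{2-\ell}\varepsilon_h(x),\qquad
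\varepsilon_h(x)=\frac h{a_n}+n^{\ell-2}\int_{\dist(y,\partial\Omega)\le h+1}w_\sS(y-x)\,dy .
\]
By Fubini's theorem, the average of $\varepsilon_h$ over $\Omega$ is $O(h/a_n)$. The same estimate gives $|F(y)-D(v)|\lesssim n^{2-\ell}\varepsilon_{h+1}(y)$ whenever $y\in\Omega$ and $v\in\Lambda$. So a common node with mark $x$ and $|u-x|\le h$ fails with probability at most a constant times
\begin{equation}\label{eq:fail}
\varepsilon_h(x)+n^{\ell-2}\int_\Omega|y-x|^{-\ell}\varepsilon_{h+1}(y)\,dy+\one\{\dist(x,\partial\Omega)\le h+k+1\}.
\end{equation}
The average of \eqref{eq:fail} over $x\in\Omega$ is $O(h/a_n)$.

\subsubsection*{Step 3: clusters}
Call a common patch a \emph{founder} if it is an initial patch or is reached by an $\sL$-shortcut. Its \emph{cluster} consists of itself and its descendants through $\sS$-shortcuts. At the root of a founder, $|u-x|\le1$. Each further edge of the cluster adds at most $k$. So at distance $t$ from that root we may take $h=1+kt$.

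The matched children of a node have intensity at most $C_0n^{\ell-2}\min\{f,f'\}$, where $C_0$ does not depend on $\delta$. For $\sL$-children, both the marks and the positions therefore have intensity $O(n^{-2})$. For $\sS$-children, the displacements of mark and position have intensities bounded by the translation-invariant kernels $C_0n^{\ell-2}w_\sS$ and $C_0n^{\ell-2}W_\sS$. Both have mass at most $\eta=C_1\delta^{2-\ell}$, with $C_1$ independent of $\delta$.

Let $\theta=\rho^{-1/4}$, and fix $\delta$ so small that $\eta\theta g(\theta)\le1/2$, with $g$ as in \eqref{eq:rho}. The expected sum of $\theta^{\text{distance}}$ over a cluster is then at most $g(\theta)\sum_j(\eta\theta g(\theta))^j\le2g(\theta)$. Since convolution preserves uniform bounds, we obtain two facts about the nodes of a cluster within distance $t$ of its root.
\begin{enumerate}
\item[(A)] Their number has mean $O(\rho^{t/4})$. By Lemma~\ref{lem:second}, it has second moment $O(\rho^{t/2})$.
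\item[(B)] For the initial cluster, and for the clusters founded by the children of a given node, the marks and the positions of these nodes have intensity $O(\rho^{t/4}n^{-2})$.
\end{enumerate}

\subsubsection*{Step 4: summation}
The expected number of common nodes at distance $s$ is $O(\rho^s)$. By (B) and \eqref{eq:fail}, the expected number of failures is at most
\[
C\sum_{s+t\le r+1}\rho^s\rho^{t/4}\,\frac{1+t}{a_n}\lesssim\chi.
\]
This is (i).

For (ii) we use the following observation. Given a shortcut, the process with that shortcut and its subtree removed is dominated by the original process, and the subtree is generated independently. For outgoing shortcuts this is the independence of slots. For incoming ones it is Mecke's formula for Poisson processes.

Suppose $a$ and $b$ are in different clusters. For one of them, say $b$, the founder is not on the path from a root to the other. Let this founder be rooted at distance $s$, and remove its subtree. By (B) and Lemma~\ref{lem:growth}, these pairs contribute at most
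\[
C\sum_{s\le r+1}\E\big[|B_s|\,|B_{r+1}|\big]\rho^{(r+1-s)/4}n^{-2}\lesssim\rho^{2r}n^{-2}\le\chi^2 .
\]

Suppose instead that they are in one cluster, rooted at distance $s$, and put $t=r+1-s$. For one of them, say $b$, the patch is not on the path to the other. That patch is attached by an $\sS$-shortcut to a node $b'$ of the cluster. Given $a$ and $b'$, the expected number of such $b$ at a prescribed position is $O((1+t)^2n^{\ell-2})$. By (A), these pairs contribute at most
\[
C\sum_{s\le r+1}\rho^s\rho^{t/2}(1+t)^2n^{\ell-2}\lesssim\chi .
\]
This proves (ii). Finally, $|u-x|\le1+kr$ throughout $B_r$, which is the statement about marks made after Theorem~\ref{thm:sub}. \qed

\section{The Kleinberg Model when $\ell\le2$: Lower Bound in Theorem~\ref{thm:sub}}

Call a ball of radius $r$ \emph{forbidden} if some node has more than $d_k$ edges that lie on cycles, or if some node at distance less than $r$ has degree below $d_k+q$. The balls of the limit are never forbidden.

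Take the record at a radius $s\ge1$, and put $I=B_s$. Call a node \emph{free} if it is the root of a full patch at distance $s+1$. Each patch rooted in $B_{s-1}$ has a non-root node at distance exactly $s$, so there are at least $Y_{s-1}$ free nodes. Call the record \emph{good} if it is clean, $|I|\le n$, and it has at least $\varepsilon\rho^s$ free nodes. By the coupling above and Lemma~\ref{lem:growth}, for every $\delta>0$ there is $\varepsilon>0$ such that
\begin{equation}\label{eq:good}
\Pp[\text{the record of $G_n$ is good}]\ge1-\delta-C\rho^s/a_n .
\end{equation}
Given the record, the unrecorded slots are independent and are conditioned only to avoid $I$. They include all slots of the free nodes.

\begin{lemma}\label{lem:forbidden}
Fix an integer $L\ge1$. For large $n$, given a good record, the ball $B_{s+2L+4}(G_n,o_n)$ is forbidden with probability at least
\[
\big(1-(1-c)^L\big)\Big(1-\exp\big(-c\,\varepsilon\rho^s\log(1+L)/a_n\big)\Big).
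\]
\end{lemma}

\begin{proof}
Let $1<\ell\le2$. A free node $u$ is interior, so each of its $d_k$ lattice edges lies on a cycle within distance $2$ of $u$. It suffices to put one more of its edges on a cycle. If a node of $I$ lies within lattice distance $L$ of $u$, then the shortcut by which $u$ was reached lies on a cycle. Otherwise the first slot of $u$ lands within lattice distance $L$ of $u$ with probability at least
\[
\sum_{j\le L}j^{1-\ell}/D(u)\gtrsim\log(1+L)/a_n,
\]
and then it closes a cycle with a lattice path. These trials are independent.

Let $\ell\le1$. At least $Ln$ nodes outside $I$ lie within distance $L$ of $\partial\Lambda$, and $p(u,v)\gtrsim n^{-2}$ for $u\ne v$. So the first slot of a free node lands in this strip with probability at least $cL/n$. Ask the free nodes in turn whether this happens. Stop at the first success and reveal its endpoint $v$.

Choose $L$ nodes of $\partial\Lambda\setminus\{v\}$ within distance $2L$ of $v$. None has a revealed incoming shortcut, because the record is clean. Since $|I|\le n$ and $\ell\le1$, we have $p(u,I)\le1/2$ for all $u$. So an unrevealed slot of $u$ lands at one of these nodes $w$ with probability at most $2p(u,w)=o(1)$. By Lemma~\ref{lem:deficient}, one of them is deficient with probability at least $1-(1-c)^L$.
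\end{proof}

Take $L=1$, $s=r-6$ and $\delta=1/4$. Then \eqref{eq:good} and Lemma~\ref{lem:forbidden} give $\TV_n(r)\gtrsim\chi$ for $r\ge7$ and $\chi$ below a constant. Monotonicity covers larger $\chi$.

For $r\le6$ it suffices to show $\TV_n(1)\gtrsim1/a_n$. If $\ell\le1$, the root is deficient with probability at least $c/n$. If $\ell>1$, it has two parallel edges with probability at least $c/a_n$. Neither occurs in the limit.

Finally, fix $\delta$, take the corresponding $\varepsilon$, and choose $s$ with $\delta/\rho\le\rho^s/a_n\le\delta$. For $L$ large in terms of $\delta$, we get $\TV_n(s+2L+4)\ge1-C\delta$ for large $n$. If $\chi\to\infty$, then eventually $r_n\ge s+2L+4$. \qed

\section{The Kleinberg Model when $\ell>2$: Proof of Theorem~\ref{thm:super}}

Let $R_r=\max\{|v|:v\in B_r(G,0)\}$. For $v\in\Lambda$ put $t(v)=\dist(v,\Z^2\setminus\Lambda)$, and let
\[
m(v)=\sum_{u\notin\Lambda}\kappa(u-v)\asymp t(v)^{2-\ell}.
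\]
We construct $G_n$ from $G$ as follows. Keep the induced graph $G[\Lambda]$. Resample, according to $p(u,\cdot)$, each slot of each $u\in\Lambda$ that lands outside $\Lambda$. Root both graphs at $o_n$.

\subsection{Reduction to the reach of the ball}

\begin{lemma}\label{lem:reach}
$\TV_n(r)\lesssim\E\min\{1,R_{r+1}/n\}$.
\end{lemma}

\begin{proof}
Let $B$ be the node set of $B_r(G[\Lambda],o_n)$, and let $S=\sum_{v\in B}m(v)$. The balls of $G$ and $G_n$ agree unless one of two events occurs. The first, $E_1$, is that an edge of $G$ joins $B$ to the outside of $\Lambda$. The second, $E_2$, is that a resampled slot lands in $B$.

The event $E_1$ implies $B_{r+1}(G,o_n)\not\subseteq\Lambda$, so $\Pp[E_1]\le\E\min\{1,4R_{r+1}/n\}$. The slots of nodes outside $\Lambda$ are independent of $B$, so
\[
\Pp[E_1]\ge\E[1-e^{-qS}]\gtrsim\E\min\{1,S\}.
\]
It remains to show $\Pp[E_2,\,S\le1]\lesssim\E[S;S\le1]$.

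For a slot $e$ of $u\in\Lambda$, define $B_e$ and $S_e$ with $e$ deleted. The probability that $e$ is resampled into $B$ and $S\le1$ equals $m(u)\,\E[p(u,B_e);S_e\le1]$. With probability at least $2/Z$, independently of $B_e$, the slot $e$ lands on a nearest neighbor of $u$ in $\Lambda$, and then $B=B_e$. Hence
\[
\Pp[E_2,\,S\le1]\le\frac{qZ}2\,\E\Big[\sum_{v\in B}\sum_{u\in\Lambda}m(u)p(u,v);\,S\le1\Big].
\]
The inner sum is $O(m(v))$. Indeed, $p(u,v)\lesssim\kappa(u-v)$. If $t(u)\ge t(v)/2$ then $m(u)\lesssim m(v)$, and otherwise $|u-v|>t(v)/2$.
\end{proof}

This also gives the two-root statement used in Corollary~\ref{cor:emp}. If $R_{r+1}/n\to0$ in probability, then with probability $1-o(1)$ each ball agrees with the ball of the graph induced on a square of side $o(n)$ around its root. Disjoint squares induce independent graphs.

We will use the following consequence of the independence of slots. For $A\subseteq\Z^2$ and $f\ge0$, write $|e|$ for the length of an edge $e$. Then
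\begin{equation}\label{eq:delete}
\E\sum_{e}f(|e|)\le2q\,\E|A\cap B_r(G,0)|\sum_z\kappa(z)f(|z|),
\end{equation}
where the sum on the left is over shortcuts $e$ with an endpoint in $A\cap B_r(G-e,0)$.

\subsection{Fixed radius}
Taking $f=1$ in \eqref{eq:delete} gives $\E|B_{r+1}|\le(1+d_k+2q)\E|B_r|$, so these means are finite. Every shortcut on a geodesic from $0$ of at most $r+1$ edges is counted in \eqref{eq:delete} with $A=\Z^2$. Hence
\[
\E\min\{1,R_{r+1}/n\}\le\frac{k(r+1)}n+2q\,\E|B_r|\sum_z\kappa(z)\min\{1,|z|/n\}\lesssim\frac{\E|B_r|}{a_n}.
\]
This is the upper bound in (a).

With probability at least $c\min\{1,r/n\}$, the root is within lattice distance $r-1$ of $\partial\Lambda$. Applying Lemma~\ref{lem:deficient} to the nearest boundary node gives
\begin{equation}\label{eq:rn}
\TV_n(r)\gtrsim\min\{1,r/n\}.
\end{equation}

Next let $A$ be the event that the root has two parallel edges. If $A$ holds in $G$ but not in $G_n$, those edges lead outside $\Lambda$. Given $o_n=u$, this has probability at most $\one\{t(u)\le k\}+Ct(u)^{2-2\ell}$, whose average over $u$ is $O(1/n)$.

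In the other direction, let $o_n=u$ with $t(u)>k$. With probability at least $c\,m(u)$, the first slot of $u$ leaves $\Lambda$ and is resampled onto a nearest neighbor. Given this, $A$ fails in $G$ with probability at least $c$. It is enough that no slot lands at $u$, and that the other slots of $u$ take new, distinct targets at bounded distances greater than $k$. The average of $m(u)\one\{t(u)>k\}$ has order $1/a_n$. So $\TV_n(1)\ge c/a_n-C/n$. Together with \eqref{eq:rn}, this gives $\TV_n(1)\gtrsim1/a_n$ and proves (a).

\subsection{Below the horizon when $\ell\le4$}\label{sec:lrp}
Let $\Gamma$ be long-range percolation on $\Z^2$. It contains the nearest-neighbor edges, and other pairs $u,v$ are joined independently with probability $1-\exp(-\beta|u-v|^{-\ell})$.

A slot has length at least $2$ with probability $\pi<1$. A Poisson process of intensity $\beta'\kappa$ on $\{|z|\ge2\}$ is nonempty with probability at least $\pi$ if $\beta'$ is large, so such a shortcut can be selected from among its points. Thus for large $\beta$ we can couple so that $B_r(G,0)\subseteq B_{kr}(\Gamma,0)$. We use two known results, both valid for every $\beta$.
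\begin{itemize}
\item If $2<\ell<4$, then $\Pp[v\in B_r(\Gamma,0)]\le c_1e^{c_2r^{1/\Delta}}|v|^{-\ell}$ for all $r\ge1$ and $v\ne0$. This is \cite[Theorem~2.5]{BL}, which builds on \cite{Tra}.
\item If $\ell=4$, then balls grow polynomially: there is $A$ with $\Pp[|B_r(\Gamma,0)|>r^A]\to0$ as $r\to\infty$ \cite{Bau2}.
\end{itemize}
In the first case, summing over $|v|>\sqrt n$ shows that $\Pp[R_{r+1}>\sqrt n]\to0$ for $r\le c(\log n)^\Delta$. In the second, explore $\Gamma$ breadth-first. The probability that one of the first $r^A$ nodes has an edge longer than $r^A$ is $O(r^{-A})$. So $R_r\le(kr)^{A+1}$ with probability tending to one. Lemma~\ref{lem:reach} gives the first halves of (b) and (c).

\subsection{Below the horizon when $\ell>4$}
The next lemma, Lemma~\ref{lem:reach} and \eqref{eq:rn} give $\TV_n(r)\asymp\min\{1,r/n\}$.

\begin{lemma}\label{lem:linear}
If $\ell>4$, then $\E R_r^2\lesssim r^2$ for $r\ge1$.
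\end{lemma}

\begin{proof}
Let $\alpha=\min\{\frac12,\frac{\ell-4}4\}$. We will choose large constants $L_0>k$ and $K$. Put $C_1=2L_0K$ and $M(t)=\E\min\{R_r,t\}^2$, and let $t\ge C_1r$. If $R_r>t$, take a geodesic from $0$ to a node $v\in B_r$ with $|v|>t$. Stop it as soon as the total length of its edges exceeds $t$.

Suppose it contains an edge of length at least $t/K$. By \eqref{eq:delete} with $A=\{|v|\le t\}$, this has probability $O(t^{2-\ell}M(t))$.

Otherwise its total length is at most $2t$, and edges shorter than $L_0$ account for at most $t/2$. For $L=2^iL_0<t/K$, $i\ge0$, set
\[
\omega_L=c_\alpha\big[(L_0/L)^\alpha+(KL/t)^\alpha\big],
\]
where $c_\alpha$ depends only on $\alpha$ and ensures $\sum_L\omega_L\le1/4$. For some $L$, the path has at least $m=\lceil\omega_Lt/L\rceil$ shortcuts with length in $[L,2L)$. In particular $m\le r\le t$.

The sources $u_1,\dots,u_m$ of $m$ such shortcuts, in path order, satisfy $\sum_i|u_i-u_{i-1}|\le2t$, where $u_0=0$. There are at most $4^m\binom{\lfloor2t\rfloor+2m}{2m}\le(Ct/m)^{2m}$ such sequences. Distinct slots are independent. So the probability for this $L$ is at most
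\[
\big(Ct^2L^{2-\ell}/m^2\big)^m\le\big(CL^{4-\ell+2\alpha}\big)^m\le L^{-\alpha m},
\]
once $L_0$ is large. Here $C$ does not depend on $L_0$ or $K$, and we may assume $L_0^\alpha\ge2$.

We also have $m\ge c_\alpha K(t/KL)^{1/2}$. For $L\ge\sqrt t$ the bound is at most $t^{-4}$ if $K$ is large. For $L<\sqrt t$ it is at most $2^{-ct^{1/4}}$. The sum over $L$ is therefore $O(t^{-3})$.

We conclude that, for almost every $t\ge C_1r$,
\[
M'(t)=2t\,\Pp[R_r>t]\lesssim t^{-2}+t^{3-\ell}M(t).
\]
Both $t^{-2}$ and $t^{3-\ell}$ are integrable at infinity, and $M(C_1r)\le C_1^2r^2$. Gronwall's inequality finishes the proof.
\end{proof}

\subsection{Beyond the horizon}
We need a distance bound that survives conditioning. Let $Q\subset\Z^2$ be a square and let $x,y\in Q$. A random graph on $Q$ is \emph{admissible for $x,y$} if it consists of the nearest-neighbor edges and at most one further edge chosen independently by each $u\in Q\setminus\{x,y\}$. We require this edge to be $\{u,v\}$ with probability at least $\kappa(u-v)$, for every $v\in Q\setminus\{u\}$.

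Let $\Phi(L)$ be the supremum of the expected graph distance between $x$ and $y$, over all such $Q,x,y$ and graphs with $\|x-y\|_\infty\le L$. Then $\Phi$ is nondecreasing and $\Phi(L)\le2L$. For any $x,y\in\Lambda$, the graph $G_n$ contains an admissible graph.

\begin{lemma}\label{lem:dist}
For $L\ge2$, we have $\Phi(L)\lesssim(\log L)^\Delta$ if $2<\ell<4$. If $\ell=4$, then $\Phi(L)\lesssim L^\theta$ for some $\theta<1$.
\end{lemma}

\begin{proof}
Let $\|x-y\|_\infty=L\ge6$. For $m\le L/3$, choose $m\times m$ squares $Q_x(m)\ni x$ and $Q_y(m)\ni y$ in $Q$, increasing in $m$. For $m=1,2,\dots$, query the new pairs $(u,v)\in(Q_x(m)\setminus\{x\})\times Q_y(m)$ one at a time, asking whether $u$ chose $v$. Stop at the first success $(x',y')$. Let $M$ be its stage, with $M=\infty$ if there is none.

A negative answer only increases the probabilities of the other choices. So
\[
\Pp[M>m]\le\exp\big(-cm^2(m^2-1)L^{-\ell}\big),\qquad m\le L/3.
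\]
After a success, the graph on $Q_x(M)$ conditionally contains one that is admissible for $x,x'$, and the graph on $Q_y(M)$ one that is admissible for $y',y$. The conditional expected distance is then at most $1+2\Phi(M)$.

Let $\ell<4$. Put $\gamma=\ell/4$, so that $2\gamma^\Delta=1$ and $\Delta>1$. The expected distance is at most
\[
1+2\E[\Phi(M);M<\infty]+2Le^{-cL^{4-\ell}}.
\]
Let $\Psi(s)=s^\Delta-s^{\Delta-1/2}$ for $s\ge2$, and $\Psi(s)=\Psi(2)$ for $s<2$. On $\{M<\infty\}$ we have $\log M\le\gamma\log L+\xi$, where $\xi\ge0$ has all moments bounded uniformly in $L$. For large $s=\log L$,
\[
2\,\E\Psi(\gamma s+\xi)\le s^\Delta-\gamma^{-1/2}s^{\Delta-1/2}+O(s^{\Delta-1})\le\Psi(s)-2.
\]
Induction on $L$ gives $\Phi(L)\le B\,\Psi(\log L)$, where $B\ge1$ is chosen to cover small $L$.

Let $\ell=4$. The search succeeds with probability at least some $\pi>0$. If it fails, divide the segment from $x$ to $y$ into three nearly equal parts at lattice points. Enclose each part in a subsquare of $Q$ with $\lceil L/3\rceil+1$ points per side. No such square contains a queried pair, and none contains $x$ or $y$ except as an endpoint of its part. So each carries an admissible graph. Thus $\Phi(L)\le C+(3-\pi)\Phi(\lceil L/3\rceil)$, and we may take $\theta=\log_3(3-\pi)$, where $\pi<1$.
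\end{proof}

Fix $L$, and take $L$ nodes of $\partial\Lambda$ within distance $L$ of a corner. If one of them is deficient and the root is within graph distance $r-L-1$ of the corner, then $B_r(G_n,o_n)$ is impossible in the limit. By Lemma~\ref{lem:deficient} and Markov's inequality,
\[
\TV_n(r)\ge1-(1-c)^L-\frac{\Phi(n)}{r-L-1}\qquad\text{for }r>L+1.
\]
So $\TV_n(r_n)\to1$ whenever $r_n/\Phi(n)\to\infty$. Lemma~\ref{lem:dist} and the bound $\Phi(n)\le2n$ give the remaining assertions of (b), (c) and (d). \qed

\section{Concluding Remarks}

We have found the exact order of the error in the local limit, at every radius, for the Watts--Strogatz model and for the Kleinberg model with $\ell\notin(2,4]$. At fixed radius we have found it for every $\ell\ge0$.

Two questions remain. For $2<\ell<4$ we know the order of the horizon, but not whether the transition occurs at a sharp multiple of $(\log n)^\Delta$. For $\ell=4$ we expect the horizon to have order $n^\theta$, where $\theta$ is the distance exponent of the limit graph. Proving this would seem to require extending the results of \cite{Bau1} from independent edges to a fixed number of shortcuts per node.

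\begin{thebibliography}{99}

\bibitem{AS} D. Aldous and J. M. Steele. The objective method: probabilistic combinatorial optimization and local weak convergence. In \emph{Probability on Discrete Structures}, Springer, 2004.

\bibitem{AIS} Y. Alimohammadi, S. I\c{s}\i k and A. Saberi. Local limits of small world networks. arXiv:2501.11226.

\bibitem{BHSSS} Z. Baran, J. Hermon, A. \v{S}arkovi\'c, A. Sly and P. Sousi. Random walk on the small-world network model in 3 or more dimensions. arXiv:2609.12056.

\bibitem{BR1} A. D. Barbour and G. Reinert. Small worlds. \emph{Random Structures Algorithms} 19, 2001.

\bibitem{BR2} A. D. Barbour and G. Reinert. Discrete small world networks. \emph{Electron. J. Probab.} 11, 2006.

\bibitem{Bau1} J. B\"aumler. Distances in $1/\|x-y\|^{2d}$ percolation models for all dimensions. \emph{Comm. Math. Phys.} 404, 2023.

\bibitem{Bau2} J. B\"aumler. The polynomial growth of the infinite long-range percolation cluster. arXiv:2311.14352.

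\bibitem{BS} I. Benjamini and O. Schramm. Recurrence of distributional limits of finite planar graphs. \emph{Electron. J. Probab.} 6, 2001.

\bibitem{Ber} N. Berger. A lower bound for the chemical distance in sparse long-range percolation models. arXiv:math/0409021.

\bibitem{Bis} M. Biskup. On the scaling of the chemical distance in long-range percolation models. \emph{Ann. Probab.} 32, 2004.

\bibitem{BL} M. Biskup and J. Lin. Sharp asymptotic for the chemical distance in long-range percolation. \emph{Random Structures Algorithms} 55, 2019. arXiv:1705.10380.

\bibitem{CGS} D. Coppersmith, D. Gamarnik and M. Sviridenko. The diameter of a long-range percolation graph. \emph{Random Structures Algorithms} 21, 2002.

\bibitem{DR} D. Dubhashi and D. Ranjan. Balls and bins: a study in negative dependence. \emph{Random Structures Algorithms} 13, 1998.

\bibitem{vdH} R. van der Hofstad. \emph{Random Graphs and Complex Networks, Volume 2}. Cambridge University Press, 2024.

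\bibitem{HHM} R. van der Hofstad, P. van der Hoorn and N. Maitra. Local limits of spatial inhomogeneous random graphs. \emph{Adv. in Appl. Probab.} 55, 2023.

\bibitem{K} J. Kleinberg. The small-world phenomenon: an algorithmic perspective. In \emph{Proc. 32nd ACM Symposium on Theory of Computing}, 2000.

\bibitem{Mar} J. B. Martin. Linear growth for greedy lattice animals. \emph{Stochastic Process. Appl.} 98, 2002.

\bibitem{MNS} E. Mossel, J. Neeman and A. Sly. Reconstruction and estimation in the planted partition model. \emph{Probab. Theory Related Fields} 162, 2015.

\bibitem{Tra} P. Trapman. The growth of the infinite long-range percolation cluster. \emph{Ann. Probab.} 38, 2010.

\bibitem{WS} D. J. Watts and S. H. Strogatz. Collective dynamics of `small-world' networks. \emph{Nature} 393, 1998.

\end{thebibliography}

\end{document}
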